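\documentclass{amsart}

\usepackage{amssymb, amsmath, amsfonts, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{{\mathcal C}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CP}{{\mathcal P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\frakF}{\mathfrak{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\DS}{\textup{(DS)}}
\newcommand{\DU}{\textup{(DU)}}
\newcommand{\DL}{\textup{(DL)}}

\begin{document}

\title[Ext, direct unions and direct sums]{The covariant Ext-functor, direct unions and direct sums}
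\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Breaz and \v Zemli\v cka proved that, in a functor category, $\Ext^1(M,-)$ commutes with direct unions exactly when $M$ is $2$-almost projective. We extend their theorem to all locally finitely presented Grothendieck categories, and we show that direct sums can replace direct unions in locally noetherian categories and over countable rings. In general, we describe the objects for which $\Ext^1(M,-)$ commutes with direct sums, under a set-theoretic hypothesis which is also proved to be necessary. The analogous theorem for direct limits is false.
\end{abstract}

\maketitle

\section{Introduction}

Finiteness conditions on a module can often be read from the colimits preserved by its covariant Hom- and Ext-functors. Lenzing \cite{Le} recognized the finitely presented modules in this way, and the modules of type $FP_n$ were treated by Bieri and Eckmann \cite{BE}, Brown \cite{Brown} and Strebel \cite{Strebel}. Their criteria involve several degrees at once. A single functor $\Ext^1(M,-)$ does not detect projective summands, so it can only impose finiteness up to projective objects. Following Drinfeld \cite{Drin}, an object is called \textsl{$2$-almost projective} if it is a direct summand of $P\oplus F$, with $P$ projective and $F$ finitely presented.

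Let us fix the terminology. Let $\CC$ be a Grothendieck category and $T:\CC\to Ab$ an additive functor. A direct system $\frakF=(X_i,v_{ij})_{i,j\in I}$ with canonical homomorphisms $v_i:X_i\to\varinjlim X_i$ gives a map
\[\Gamma_\frakF:\varinjlim T(X_i)\to T(\varinjlim X_i).\]
The functor $T$ \textsl{commutes with direct limits} if all these maps are bijective. It \textsl{commutes with direct unions} if this is so whenever all $v_{ij}$ are monomorphisms, and commuting with direct sums is defined similarly. An object $M$ is \textsl{finitely presented}, \textsl{finitely generated} or \textsl{small} if $\Hom(M,-)$ commutes with direct limits, unions or sums, respectively. As in \cite{BZ}, the corresponding properties of $\Ext^1(M,-)$ are denoted by
\[\DL\ \Rightarrow\ \DU\ \Rightarrow\ \DS,\]
and we regard them as properties of $M$.

The main theorem of Breaz and \v Zemli\v cka \cite[Theorem 44]{BZ} states that $M$ has \DU{} if and only if it is $2$-almost projective, provided that $\CC$ has a generator which is a direct sum of finitely presented projective objects. Breaz asked in \cite{Br} over which rings \DS{} already implies \DU. This is known for modules of projective dimension at most one \cite{Strebel,Br}, for modules with a countably generated syzygy \cite[Corollary 48]{BZ}, and over perfect rings \cite[Proposition 56]{BZ}. It fails for $R/I$ if $I$ is a small right ideal which is not finitely generated \cite{Br}. We improve the theorem in two directions: we remove the hypothesis on projective objects, and we weaken \DU{} to \DS.

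Section \ref{S-prelim} contains some lemmas on half exact functors. In Section \ref{S-unions} we characterize \DU{} in an arbitrary Grothendieck category (Theorem \ref{general}), and this answers the question raised in \cite[Remark 41]{BZ}. In a locally finitely presented category, \DU{} holds exactly for the retracts of finitely presented objects in the projectively stable category (Theorem \ref{main-unions}). Examples show that the stable category cannot be avoided and that local finite presentation cannot be omitted.

In Section \ref{S-noeth} we prove that \DS{} implies \DU{} over every countable ring, and that it implies \DL{} in every locally noetherian category (Theorem \ref{noeth}).

Section \ref{S-small} deals with \DS{} in any locally finitely presented category. Theorem \ref{main-sums} says that the objects with \DS{} are the stable retracts of the quotients of finitely presented objects by small subobjects. This holds in ZFC for $\aleph_1$-generated objects. Its validity for all objects is equivalent to a combinatorial principle, whose failure is equiconsistent with the existence of a weakly compact cardinal (Theorem \ref{exact}).

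For direct limits, the natural analogue of \cite[Theorem 44]{BZ} would say that a module with \DL{} is a direct summand of a module with a finitely presented first syzygy. Particular cases are proved in \cite{Br} and \cite[Proposition 45, Corollary 47]{BZ}. In Section \ref{S-limits} we give a counterexample over a commutative ring.

In the last section we return to Breaz's question. Under the combinatorial principle, \DS{} implies \DU{} for all objects as soon as it does so for the finitely generated ones. Under the proper forcing axiom this fails over a Boolean ring.

Throughout, $\CC$ is a Grothendieck category, and modules are right modules. The category is \textsl{locally finitely presented} (\textsl{locally noetherian}) if it has a generating set of finitely presented (noetherian) objects; see \cite{St} for the basic facts. In these categories the \textsl{pure-projective} objects are the direct summands of direct sums of finitely presented objects.

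\section{Half exact functors and the stable category}\label{S-prelim}

We denote by $\varepsilon_i$ the canonical injections into a direct sum, and by $\pi_J$ the projection onto the subsum indexed by $J$. Every direct system $\frakF$ gives an exact sequence
\begin{equation}\tag{S}\label{S}
0\to K\to \bigoplus_{i\in I}X_i\to\varinjlim X_i\to 0,\qquad K=\sum_{i\le j}\Ima(\varepsilon_i-\varepsilon_jv_{ij}).
\end{equation}
If $J\subseteq I$ is finite and has a greatest element $j$, let $K_J$ be the kernel of the split epimorphism $\bigoplus_{i\in J}X_i\to X_j$. Each $K_J$ is a direct summand of $\bigoplus_{i\in I}X_i$, and $K$ is the direct union of the $K_J$.

An additive functor is \textsl{half exact} if it takes short exact sequences to sequences which are exact in the middle. Condition (3) below is familiar from group cohomology, where such functors are called $0$-finitary \cite{Kro}.

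\begin{lemma}\label{half}
The following are equivalent for a half exact functor $T:\CC\to Ab$:
\begin{enumerate}
\item $T$ commutes with direct unions;
\item $\Gamma_\frakF$ is surjective for every direct system of monomorphisms;
\item $\varinjlim T(X_i)=0$ whenever $\varinjlim X_i=0$;
\item $\Gamma_\frakF$ is injective for every direct system.
\end{enumerate}
They remain equivalent if only systems indexed by $\omega$ are considered.
\end{lemma}

\begin{proof}
(2)$\Rightarrow$(4) Let $x\in T(X_i)$ with $T(v_i)x=0$. By \eqref{S}, $T(\varepsilon_i)x$ comes from $T(K)$, hence from some $T(K_J)$ with $i\in J$. The composite of $\pi_J$ with $\bigoplus_{l\in J}X_l\to X_j$ vanishes on $K_J$ and restricts to $v_{ij}$ on $X_i$. Therefore $T(v_{ij})x=0$. If $I=\omega$, it is enough to use the sets $J=\{0,\dots,j\}$.

(4)$\Rightarrow$(3) and (1)$\Rightarrow$(2) are clear, and (2) together with (4) gives (1).

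(3)$\Rightarrow$(2) If $X=\bigcup X_i$ then $\varinjlim X/X_i=0$. So every $x\in T(X)$ vanishes in some $T(X/X_i)$, and then it comes from $T(X_i)$.
\end{proof}

\begin{lemma}\label{sums}
\begin{enumerate}
\item The class of additive functors which commute with direct sums is closed under subfunctors, quotients and extensions.
\item A half exact functor which commutes with countable direct sums satisfies the conditions of Lemma \ref{half} for systems indexed by $\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $\bigoplus T(X_i)\to T(\bigoplus X_i)$ is always injective. Its image consists of the elements killed by $T(\pi_{I\setminus J})$ for some finite $J$. The statement follows.

(2) If $X=\bigcup_{n<\omega}X_n$, the canonical epimorphisms are the components of a homomorphism $X\to\bigoplus_nX/X_n$. Hence every $x\in T(X)$ vanishes in some $T(X/X_n)$, and it comes from $T(X_n)$.
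\end{proof}

We use the stable category of Lenzing and Zuazua \cite{LZ}, which makes sense without projective objects.

\begin{definition}
A homomorphism $b:M\to N$ is \textsl{projectively trivial} if it factors through every epimorphism onto $N$ or, equivalently, if $\Ext^1(b,-)=0$. These homomorphisms form an ideal $\CP$, and we write $f\equiv g$ if $f-g\in\CP$. We call $M$ a \textsl{stable retract} of $N$ if there are $a:M\to N$ and $u:N\to M$ with $ua\equiv 1_M$.
\end{definition}

In this situation $\Ext^1(M,-)$ is a direct summand of $\Ext^1(N,-)$. If $\CC$ has enough projectives, then $\CP$ consists of the homomorphisms which factor through a projective object. The stable retracts of $N$ are then the direct summands of the objects $P\oplus N$ with $P$ projective.

\begin{lemma}\label{components}
Suppose that $M$ has \DS, and let $f:M\to\bigoplus_{i\in I}Y_i$ have components $f_i$. Then $J=\{i\mid f_i\notin\CP\}$ is finite, and $\pi_{I\setminus J}f\in\CP$.
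\end{lemma}

\begin{proof}
Let $q_i:E_i\to Y_i$ be epimorphisms with kernels $X_i$. The obstruction to lifting $f$ along $\bigoplus q_i$ lies in $\Ext^1(M,\bigoplus X_i)=\bigoplus\Ext^1(M,X_i)$. Its $i$-th component is the obstruction to lifting $f_i$ along $q_i$. We can choose the $q_i$ so that this component is nonzero for all $i\in J$, hence $J$ is finite.

For the second statement we may assume $J=\emptyset$. Given an epimorphism $q:E\to\bigoplus Y_i$, take $E_i=q^{-1}(Y_i)$. Then $f$ lifts along $\bigoplus q_i$, which factors through $q$.
\end{proof}

\section{Direct unions in Grothendieck categories}\label{S-unions}

\begin{theorem}\label{general}
The following are equivalent for an object $M$ of a Grothendieck category:
\begin{enumerate}
\item $M$ has \DU;
\item $M$ has \DS, and every homomorphism from $M$ to a direct limit $\varinjlim X_i$ lifts to $\bigoplus X_i$;
\item for every direct system and every $f:M\to\varinjlim X_i$ there are $i$ and $h:M\to X_i$ such that $f\equiv v_ih$.
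\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) A direct sum is the direct union of its finite subsums, so $M$ has \DS. In \eqref{S} the $K_J$ are direct summands, hence the map
\[\Ext^1(M,K)=\varinjlim\Ext^1(M,K_J)\to\Ext^1\big(M,\textstyle\bigoplus X_i\big)\]
is injective. Therefore $\Hom(M,\bigoplus X_i)\to\Hom(M,\varinjlim X_i)$ is surjective.

(2)$\Rightarrow$(3) By Lemma \ref{components}, a lifting of $f$ is congruent to a homomorphism into a finite subsum.

(3)$\Rightarrow$(1) Consider a direct union $X=\bigcup X_i$ and an extension $0\to X\to E\to M\to0$. Then $M=\varinjlim E/X_i$, and the canonical maps $p_i:E/X_i\to M$ are epimorphisms. By (3), $1_M-p_ih\in\CP$ for some $i$ and $h$. This homomorphism factors through $p_i$, so $p_i$ splits. Thus the extension vanishes in $\Ext^1(M,X/X_i)$, and it comes from $\Ext^1(M,X_i)$. Now we apply Lemma \ref{half}.
\end{proof}

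The next corollary answers the question of \cite[Remark 41]{BZ}.

\begin{corollary}\label{fp}
An object $M$ of a Grothendieck category is finitely presented if and only if $\Hom(M,-)$ and $\Ext^1(M,-)$ commute with direct unions.
\end{corollary}

\begin{proof}
A finitely presented object satisfies Theorem \ref{general}(3). Conversely, suppose that both functors commute with direct unions. Every $f:M\to\varinjlim X_i$ lifts to $\bigoplus X_i$, hence to a finite subsum, so it factors through some $v_i$. The injectivity of $\Gamma_\frakF$ follows from Lemma \ref{half} for $T=\Hom(M,-)$.
\end{proof}

We can now prove the main result of this section. If $\CC$ has enough projectives, condition (3) says that $M$ is $2$-almost projective, so we recover \cite[Theorem 44]{BZ}.

\begin{theorem}\label{main-unions}
Let $\CC$ be locally finitely presented. The following are equivalent for $M\in\CC$:
\begin{enumerate}
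\item $\Ext^1(M,-)$ commutes with direct unions;
\item $M$ is pure-projective and $\Ext^1(M,-)$ commutes with countable direct sums;
\item $M$ is a stable retract of a finitely presented object;
\item $\Ext^1(M,-)$ is a direct summand of $\Ext^1(F,-)$ for a finitely presented $F$;
\item $\Ext^1(M,-)$ is a subquotient of $\Ext^1(F,-)$ for a finitely presented $F$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) Write $M$ as a direct limit of finitely presented objects, and apply Theorem \ref{general}(2) to $1_M$.

(2)$\Rightarrow$(3) Let $M$ be a direct summand of $\bigoplus_sF_s$, with all $F_s$ finitely presented. We first prove \DS. An element of $\Ext^1(M,\bigoplus_{i\in I}X_i)$ has only finitely many nonzero components, as we see by projecting onto countable subsums. If all its components vanish then it is zero, because $\Ext^1(M,-)$ embeds in $\prod_s\Ext^1(F_s,-)$ and every $F_s$ has \DS{} by Corollary \ref{fp}. So $M$ has \DS. Lemma \ref{components}, applied to the inclusion $M\to\bigoplus F_s$, shows that $M$ is a stable retract of a finite subsum.

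(3)$\Rightarrow$(4)$\Rightarrow$(5) are clear.

(5)$\Rightarrow$(1) By Corollary \ref{fp}, $\Ext^1(F,-)$ satisfies Lemma \ref{half}(3), and this condition passes to subquotients.
\end{proof}

\begin{example}
There is a locally noetherian category with an object which has \DU{} but is not $2$-almost projective.
\end{example}

\begin{proof}
Over a field $k$, let $X$ be the infinite chain of curves $X_0=\mathbb P^1$ and $X_n=\mathbb A^1$ $(n\ge1)$, each with a coordinate $t$, in which $1\in X_n$ is glued transversally to $0\in X_{n+1}$. Let $\CC$ be the category of quasi-coherent sheaves on $X$. For $n\ge1$ let $\chi_n$ be the function which is $1$ on $X_0,\dots,X_{n-1}$, is $1-t$ on $X_n$, and is $0$ on the other components. Every $E\in\CC$ is the direct union of the $\chi_nE$, and $\chi_nE$ is a quasi-coherent sheaf on the noetherian scheme $X_0\cup\dots\cup X_n$. So $\CC$ is locally noetherian. The sheaf $\CO_X$ is not noetherian, but $\chi_2\CO_X$ is.

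We claim that $1-\chi_2:\CO_X\to\CO_X$ lies in $\CP$. Let $E\to\CO_X$ be an epimorphism. For $n\ge2$, lift $1$ to a section $s_n$ of $E$ over an affine open neighbourhood of $X_n\cup X_{n+1}$. The sections $(\chi_{n+1}-\chi_n)s_n$ extend by zero to $X$, and their locally finite sum lifts $1-\chi_2$. Hence $\CO_X$ is a stable retract of $\chi_2\CO_X$, and it has \DU.

It remains to see that every projective $P\in\CC$ is zero. Each restriction $P|_{X_n}$ is projective, since restriction has an exact right adjoint. On $\mathbb P^1$ a projective object is a direct summand of a direct sum of sheaves $\CO(-m)$ with $m>r$, for any given $r$. So it receives no nonzero map from any $\CO(-r)$, and $P|_{X_0}=0$. For $n\geq1$ the sheaf $P|_{X_n}$ is free and shares a fibre with $P|_{X_{n-1}}$, so it is zero by induction. Locally on $X$, a product of the ideals of at most two components is zero. Therefore $P=0$.
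\end{proof}

\begin{example}
There is a Grothendieck category with an object which has \DL{} but is not a stable retract of a finitely generated object.
\end{example}

\begin{proof}
Let $A=k[x,y]$ and $\fm=(x,y)$. On the topological space $\Q$, let $\CO$ be the sheaf of locally constant $k(x,y)$-valued functions whose value at $0$ lies in $A$. Let $\CC$ be the category of $\CO$-modules and $M=\fm\CO$. Every open cover of $\Q$ is refined by a partition into open sets, so $\CO$ is projective. The Koszul resolution $0\to\CO\to\CO^2\to M\to0$ gives
\[\Ext^1(M,E)=\Hom(\CO,E/\fm E)=E_0/\fm E_0,\]
where $E_0$ is the stalk at $0$. Thus $M$ has \DL{} and $1_M\notin\CP$. A finitely generated sheaf has compact support. A nonzero subsheaf of $M$ has nonempty open support, which is never compact in $\Q$. So $\Hom(F,M)=0$ for all finitely generated $F$.
\end{proof}

\section{From direct sums to direct unions}\label{S-noeth}

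By Theorem \ref{main-unions}, the difference between \DS{} and \DU{} is pure-projectivity. We first combine this with the argument of \cite[Proposition 16]{BZ}.

\begin{proposition}\label{puredim}
Let $\CC$ be locally finitely presented, and let $0\to Q_1\to Q_0\to M\to0$ be exact with $Q_0$ and $Q_1$ pure-projective. If $M$ has \DS{} then it has \DU. In particular, \DS{} implies \DU{} for all modules over a countable ring.
\end{proposition}

\begin{proof}
Since $Q_1$ is a direct summand of a direct sum of finitely presented objects, \DS{} implies that the given extension comes from $\Ext^1(M,H)$ for a finitely generated $H\le Q_1$. Then $Q_0/H\to M$ splits. A quotient of a direct sum of finitely presented objects by a finitely generated subobject is again such a direct sum. Hence $Q_0/H$ and $M$ are pure-projective, and Theorem \ref{main-unions} applies. A countable ring has pure global dimension at most one \cite{GJ}, so all its modules have a resolution of this form.
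\end{proof}

The following theorem needs no bound on any homological dimension.

\begin{theorem}\label{noeth}
Let $\CC$ be locally noetherian, $M\in\CC$ and $n\ge1$. The following are equivalent:
\begin{enumerate}
\item $\Ext^n(M,-)$ commutes with direct sums;
\item $\Ext^m(M,-)$ commutes with direct limits for all $m\ge n$.
\end{enumerate}
For $n=1$ they hold if and only if $M$ is a stable retract of a noetherian object.
\end{theorem}

\begin{proof}
In view of Theorem \ref{main-unions}, only (1)$\Rightarrow$(2) requires a proof. We use three standard facts about $\CC$. Direct sums of injectives are injective. The functors $\Ext^j(N,-)$ commute with direct limits for $N$ noetherian. An object $Z$ is injective if $\Ext^1(N,Z)=0$ for all noetherian $N$.

Put $T^m=\Ext^m(M,-)$. By dimension shifting, $T^m$ commutes with direct sums for every $m\ge n$. Fix $m\ge n$ and $X_0\in\CC$. Define exact sequences
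\[0\to X_{p+1}\to Q_p\to X_p\to0\qquad(p\ge0)\]
by applying \eqref{S} to the system of all noetherian subobjects of $X_p$, and denote their connecting homomorphisms by $\delta$. For $j\ge n$ we have
\begin{equation}\tag{$*$}\label{star}
\text{if $y\in T^j(X_p)$ and $\delta y=0$, then $y$ comes from a noetherian subobject of $X_p$,}
\end{equation}
because $y$ comes from $Q_p$, hence from a finite subsum.

We claim that $\delta\delta x=0$ implies $\delta x=0$ for $x\in T^{m+p}(X_p)$. By \eqref{star}, $\delta x$ comes from a noetherian subobject of $X_{p+1}$. Hence it comes from one of the subobjects $K_J\le X_{p+1}$, which are direct summands of $Q_p$. Since $\delta x$ vanishes in $T^{m+p+1}(Q_p)$, it is zero.

Next we show that every $x\in T^m(X_0)$ is killed by some power of $\delta$. For each object $Y$ choose an embedding in an injective object, with cokernel $\Sigma Y$. Extending the embedding of $X_{p+1}$ to $Q_p$, we get a homomorphism $X_p\to\Sigma X_{p+1}$ which induces $\delta$. Extending it along the injective resolutions, we get homomorphisms $Z_p\to Z_{p+1}$, where $Z_p=\Sigma^pX_p$. For every $N$ and $j\ge1$, the direct system $(\Ext^j(N,Z_p))_p$ is isomorphic to
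\[\Ext^j(N,X_0)\overset{\delta}\to\Ext^{j+1}(N,X_1)\overset{\delta}\to\Ext^{j+2}(N,X_2)\to\cdots.\]
If $N$ is noetherian, all these maps are zero: each class comes from a noetherian subobject of $X_p$, and the inclusion of this subobject lifts to $Q_p$. Therefore $Z=\varinjlim Z_p$ is injective. By Lemma \ref{sums}(2), $\varinjlim T^m(Z_p)$ embeds in $T^m(Z)=0$. So $\delta^px=0$ for some $p$.

Descending induction now gives $\delta x=0$. By \eqref{star}, $x$ comes from a noetherian subobject of $X_0$. Noetherian objects are finitely presented, so the maps $\Gamma_\frakF$ of $T^m$ are surjective for all direct systems. They are injective by Lemma \ref{half}.
\end{proof}

\section{Direct sums and small subobjects}\label{S-small}

By Lemma \ref{sums}, \DS{} controls countable chains. To reach longer chains we use the subadditive colourings of infinite combinatorics, see \cite{Tod87,LHR}.

\begin{definition}
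Let $\kappa$ be an infinite regular cardinal. A map $c:[\kappa]^2\to\omega$ is \textsl{subadditive} if, for all $\alpha<\beta<\gamma<\kappa$,
\[c(\alpha,\gamma)\le\max\{c(\alpha,\beta),c(\beta,\gamma)\},\qquad c(\alpha,\beta)\le\max\{c(\alpha,\gamma),c(\beta,\gamma)\}.\]
We call $\kappa$ \textsl{colourable} if there is a subadditive $c$ which is unbounded on $[B]^2$ for every cofinal $B\subseteq\kappa$.
\end{definition}

\begin{remark}\label{facts}
The following facts are known.
\begin{enumerate}
\item The cardinal $\omega$ is colourable, by $c(\alpha,\beta)=\beta$. An uncountable regular $\kappa$ is colourable if the principle $\square(\kappa)$ holds; see \cite[Theorem 3.4]{LHL} and \cite{LHR}. This principle holds for $\kappa=\omega_1$. By theorems of Jensen and Todor\v cevi\'c it also holds whenever $\kappa$ is not weakly compact in the constructible universe $\mathbf L$ \cite[(1.10)]{Tod87}.
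\item A weakly compact $\kappa$ is not colourable, since every $c:[\kappa]^2\to\omega$ is constant on some $[B]^2$ with $B$ cofinal.
\item The proper forcing axiom (PFA) implies that $\omega_2$ is not colourable; see \cite[Section 6]{Viale}, \cite[Section 5]{LH} and \cite{LHR}.
\end{enumerate}
\end{remark}

\begin{lemma}\label{tree}
Suppose that $M$ has \DS{} and $\kappa$ is colourable. Let $Y$ be the union of an increasing chain $(Y_\alpha)_{\alpha<\kappa}$. Then every $f:M\to Y$ is congruent modulo $\CP$ to a homomorphism with image in some $Y_\alpha$.
\end{lemma}

\begin{proof}
Let $0\to K\to Q\overset{q}\to Y\to0$ be the sequence \eqref{S}, with $Q=\bigoplus_\alpha Y_\alpha$. By Lemma \ref{components} it is enough to lift $f$ to $Q$.

Let $c$ witness that $\kappa$ is colourable. For $\alpha<\beta$ put $R_{\alpha\beta}=\Ima(\varepsilon_\alpha-\varepsilon_\beta|_{Y_\alpha})$, and let $K_n$ be the sum of the $R_{\alpha\beta}$ with $c(\alpha,\beta)\le n$. Then $K=\bigcup_nK_n$. By Lemma \ref{sums}(2), the obstruction to lifting $f$ comes from some $\Ext^1(M,K_n)$. We fix this $n$ and a lifting $g:M\to Q/K_n$ of $f$.

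Write $\alpha\preceq\beta$ if $\alpha=\beta$, or if $\alpha<\beta$ and $c(\alpha,\beta)\le n$. By subadditivity this is a partial order in which the predecessors of each element form a chain. By the choice of $c$, no $\preceq$-chain is cofinal in $\kappa$. For $\gamma\le\alpha$, let $r_\gamma(\alpha)$ be the least $\rho\ge\gamma$ with $\rho\preceq\alpha$. If $\gamma\le\alpha\preceq\beta$ then $r_\gamma(\alpha)=r_\gamma(\beta)$. In particular,
\[r_\gamma(r_{\gamma'}(\alpha))=r_\gamma(\alpha)\qquad\text{for }\gamma\le\gamma'\le\alpha.\]
For $\rho$ in the image of $r_\gamma$, put $I_{\gamma,\rho}=r_\gamma^{-1}(\rho)$ and
\[N_\gamma=K_n+\sum_{\alpha<\kappa}\varepsilon_\alpha(Y_\alpha\cap Y_\gamma),\qquad N_{\gamma,\rho}=N_\gamma+\sum_{\alpha\notin I_{\gamma,\rho}}\varepsilon_\alpha(Y_\alpha).\]
The object $Q/N_\gamma$ is the quotient of $\bigoplus_{\alpha\ge\gamma}Y_\alpha/Y_\gamma$ by the images of the $R_{\alpha\beta}$ with $\alpha\prec\beta$. Such an image is zero if $\alpha<\gamma$. Otherwise $\alpha$ and $\beta$ lie in the same set $I_{\gamma,\rho}$. Therefore
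\[Q/N_\gamma=\bigoplus_\rho Q/N_{\gamma,\rho}.\]
Let $\Lambda_\gamma$ be the set of those $\rho$ for which the map $M\to Q/N_{\gamma,\rho}$ induced by $g$ is not in $\CP$. It is finite by Lemma \ref{components}.

If $\gamma\le\gamma'$, $\rho'\in\Lambda_{\gamma'}$ and $\rho=r_\gamma(\rho')$, then $I_{\gamma',\rho'}\subseteq I_{\gamma,\rho}$. Hence $N_{\gamma,\rho}\le N_{\gamma',\rho'}$, and so $\rho\in\Lambda_\gamma$. Thus the $\Lambda_\gamma$ form an inverse system of finite sets. If they were all nonempty, their inverse limit would contain an element $(\rho_\gamma)_\gamma$. Since $\rho_\gamma\ge\gamma$, the $\rho_\gamma$ would form a cofinal $\preceq$-chain, which is impossible.

So $\Lambda_\gamma=\emptyset$ for some $\gamma$, and $M\to Q/N_\gamma$ lies in $\CP$ by Lemma \ref{components}. As $q(N_\gamma)\le Y_\gamma$, the map $M\to Y/Y_\gamma$ induced by $f$ lies in $\CP$ too. It therefore lifts to some $h:M\to Q$. The image of $f-qh$ is contained in $Y_\gamma$, so $f-qh$ lifts to $Q$ by means of $\varepsilon_\gamma$. Hence $f$ lifts to $Q$.
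\end{proof}

An object is \textsl{$\lambda$-generated} if it is a sum of at most $\lambda$ finitely generated subobjects. By Remark \ref{facts}, the hypothesis on cardinals in the next theorem always holds for $\lambda\le\aleph_1$. It holds for all $\lambda$ if $\mathbf L$ has no weakly compact cardinal.

\begin{theorem}\label{main-sums}
Let $\CC$ be locally finitely presented, and let $M\in\CC$ be $\lambda$-generated. Suppose that every infinite regular $\kappa\le\lambda$ is colourable. The following are equivalent:
\begin{enumerate}
\item $\Ext^1(M,-)$ commutes with direct sums;
\item $M$ is a stable retract of $F/S$, where $F$ is finitely presented and $S\le F$ is small.
\end{enumerate}
\end{theorem}

\begin{proof}
(2)$\Rightarrow$(1) Apply Corollary \ref{fp} and Lemma \ref{sums}(1) to the exact sequence $\Hom(S,-)\to\Ext^1(F/S,-)\to\Ext^1(F,-)$.

(1)$\Rightarrow$(2) Let $\mu\le\lambda$ be least such that $1_M$ is congruent to an endomorphism with image in a $\mu$-generated subobject $Y$. If $\mu$ were infinite, $Y$ would be the union of a chain of length $\operatorname{cf}\mu$ of subobjects with fewer than $\mu$ generators, and Lemma \ref{tree} would contradict the choice of $\mu$. So $Y$ is finitely generated.

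Choose an exact sequence $\eta:0\to L\to Q\to M\to0$, with $Q$ a direct sum of finitely presented objects. Let $F_0$ be a finite subsum whose image $H$ contains $Y$, and let $\iota:H\to M$ be the inclusion. There is $a:M\to H$ with $\iota a\equiv1_M$. Put $K=L\cap F_0$, and let $\xi$ be the class of $0\to K\to F_0\to H\to0$. For $K\le S\le L$, denote by $\xi_S$ its image in $\Ext^1(H,S)$. Then $\xi_L=\iota^*\eta$, hence
\[\iota^*a^*\xi_L=\iota^*(\iota a)^*\eta=\xi_L.\]
So $\xi-\iota^*a^*\xi$ is the image of some $\varphi:H\to L/K$ under the connecting homomorphism. Define $S$ by $S/K=\Ima\varphi$. Then $S/K$ is finitely generated, and $\xi_S=\iota^*\theta$ with $\theta=a^*\xi_S\in\Ext^1(M,S)$.

We show that $S$ is small. Let $\sigma:S\to\bigoplus_{i\in I}A_i$ be a homomorphism. By \DS{} there is a finite $J$ with $(\pi_{I\setminus J}\sigma)_*\theta=0$. Then $(\pi_{I\setminus J}\sigma|_K)_*\xi=0$, so $\pi_{I\setminus J}\sigma|_K$ extends to $F_0$. Since $F_0$ is finitely generated, we can enlarge $J$ so that $\pi_{I\setminus J}\sigma$ vanishes on $K$. Since $S/K$ is finitely generated, we can enlarge it again so that $\pi_{I\setminus J}\sigma=0$.

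Being small, $S$ is contained in a finite subsum $F\supseteq F_0$ of $Q$. Now $\iota$ factors as $H=F_0/K\to F/S\to M$, so $M$ is a stable retract of $F/S$.
\end{proof}

For modules, (2) says that $M$ is a direct summand of some $P/S$ with $P$ projective and $S$ small. These quotients are the small-$\Omega^1$-modules of \cite{Br}, where the theorem is proved for finitely generated modules.

We now show that the hypothesis on cardinals is necessary.

\begin{lemma}\label{chain}
Let $\kappa$ be an infinite regular cardinal which is not colourable and is smaller than every measurable cardinal. Let $R$ be a Boolean ring, and let $M$ be the union of an increasing chain $(e_\alpha R)_{\alpha<\kappa}$ of principal ideals. Then $M$ has \DS.
\end{lemma}

\begin{proof}
Consider an extension $0\to\bigoplus_{i\in I}A_i\to E\to M\to0$. Choose preimages $x_\alpha=x_\alpha e_\alpha\in E$ of the $e_\alpha$, and put $z_{\alpha\beta}=x_\beta e_\alpha-x_\alpha\in\bigoplus A_i$ for $\alpha<\beta$. Suppose that $B\subseteq\kappa$ is cofinal and that a subsum $A'$ contains all $z_{\alpha\beta}$ with $\alpha,\beta\in B$. Then $e_\alpha\mapsto x_\alpha+A'$ $(\alpha\in B)$ defines a section of $E/A'\to M$, so the extension comes from $\Ext^1(M,A')$.

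If $I=\omega$, let $c(\alpha,\beta)$ be the least $n$ with $z_{\alpha\beta}\in A_0\oplus\dots\oplus A_n$. The identity $z_{\alpha\gamma}=z_{\alpha\beta}+z_{\beta\gamma}e_\alpha$ shows that $c$ is subadditive. So it is bounded on a cofinal set, and $\Ext^1(M,-)$ commutes with countable direct sums. By \cite[Proposition 26]{BZ}, it then commutes with all direct sums whose number of terms is smaller than every measurable cardinal. For arbitrary $I$, the $z_{\alpha\beta}$ lie in a subsum with at most $\kappa$ terms, and the proof is complete.
\end{proof}

\begin{theorem}\label{exact}
The following are equivalent:
\begin{enumerate}
\item every infinite regular cardinal is colourable;
\item the two conditions of Theorem \ref{main-sums} are equivalent for all objects of all locally finitely presented Grothendieck categories;
\item they are equivalent for all ideals of all Boolean rings.
\end{enumerate}
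The failure of these statements is equiconsistent with the existence of a weakly compact cardinal.
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) is Theorem \ref{main-sums}, and (2)$\Rightarrow$(3) is clear.

(3)$\Rightarrow$(1) Suppose that $\kappa$ is the least infinite regular cardinal which is not colourable. It is uncountable. It is smaller than every measurable cardinal, since there are weakly compact cardinals below a measurable one. Let $R$ be the Boolean ring of all subsets of $\kappa$, and $M$ the ideal of bounded subsets. Then $M$ has \DS{} by Lemma \ref{chain}. It is the union of a strictly increasing $\kappa$-chain of cyclic modules, so it is small and not finitely generated. But a small direct summand of $R^{(I)}\oplus F/S$ is a direct summand of $R^{(J)}\oplus F/S$ for a finite $J$, hence it is finitely generated. This contradicts (3).

The last statement follows from Remark \ref{facts}(1) and (2).
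\end{proof}

\section{Commuting with direct limits}\label{S-limits}

The property \DL{} reduces to direct unions in two degrees, by a dimension shifting argument known from group cohomology, cf.\ \cite{Kro}.

\begin{proposition}\label{two}
An object $M$ has \DL{} if and only if $\Ext^1(M,-)$ and $\Ext^2(M,-)$ commute with direct unions. In particular, a module has \DL{} if and only if it and its first syzygy are $2$-almost projective.
\end{proposition}

\begin{proof}
$(\Leftarrow)$ In \eqref{S}, the map $\Ext^2(M,K)\to\Ext^2(M,\bigoplus X_i)$ is injective. Hence $\bigoplus\Ext^1(M,X_i)\to\Ext^1(M,\varinjlim X_i)$ is surjective. Injectivity of $\Gamma_\frakF$ follows from Lemma \ref{half}.

$(\Rightarrow)$ Suppose that $\varinjlim X_i=0$. Using functorial embeddings in injectives, embed $(X_i)$ in a direct system of injectives $(E_i)$. Then $\varinjlim E_i/X_i=\varinjlim E_i$, so
\[\varinjlim\Ext^2(M,X_i)\cong\varinjlim\Ext^1(M,E_i/X_i)\cong\varinjlim\Ext^1(M,E_i)=0,\]
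and Lemma \ref{half} applies.
\end{proof}

These two conditions cannot be merged into a single finiteness condition on a syzygy. The construction uses the line bundle associated with a nodal curve which also underlies Drinfeld's example \cite[3.2.2]{Drin}.

\begin{theorem}\label{node}
There are a commutative ring $R$ and a countably generated $R$-module $M$ with \DL{} which is not a direct summand of any module $P'/L$ with $P'$ projective and $L$ finitely presented.
\end{theorem}

\begin{proof}
Let $k$ be a field, $A=k[t]$ and $S=\{f\in A\mid f(0)=f(1)\}$. Then $S$ is a noetherian domain, $A$ is a finitely generated $S$-module, and $\fm=t(1-t)A$ is a maximal ideal of $S$. Put $B_i=A[(t-i)^{-1}]/A$ for $i=0,1$, and
\[P=\{(f_n)\in A^{(\Z)}\mid f_n(1)=f_{n+1}(0)\text{ for all }n\}.\]
This module over $S=A\times_{k\times k}k$ is obtained by patching the free modules $A^{(\Z)}$ and $k^{(\Z)}$ along an isomorphism over $k\times k$. So it is projective by \cite[Theorem 2.1]{Mil}. Let $N'=\{f\in P\mid f_n=0\text{ for }n\ge0\}$. We identify $N=P/N'$ with the module of finitely supported sequences $(f_n)_{n\ge0}$ which satisfy the same gluing conditions.

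The identity of $N$ is the sum of the endomorphisms
\[f\mapsto((1-t)f_0,0,0,\dots)\qquad\text{and}\qquad f\mapsto(tf_0,f_1,f_2,\dots).\]
The first factors through $A$. The second factors through $P$, by extension by zero. So $N$ has \DL{} over $S$, by Theorem \ref{noeth}.

Next we compute $\Tor_1^S(N,B_i)$. For an $S$-submodule $W\le A^{(\Z)}$, the kernel of $W\otimes_SA\to WA$ is killed by $t(1-t)$. As $B_i$ is divisible, $W\otimes_SB_i=WA\otimes_AB_i$. Let $(e_n)$ be the standard basis of $A^{(\Z)}$. The module $P$ contains $\fm e_n$ and $te_{n-1}+(1-t)e_n$ for all $n$, and $N'$ contains them for $n<0$. Multiplying by $t$ and $1-t$, we obtain
\[PA=A^{(\Z)},\qquad N'A=(1-t)Ae_{-1}\oplus\bigoplus_{n<-1}Ae_n.\]
So $\Tor_1^S(N,B_i)$ is the kernel of $1-t$ on $B_i$. Therefore
\[\Tor_1^S(N,B_0)=0,\qquad\Tor_1^S(N,B_1)\ne0.\]

Let $R=S\ltimes B_0^{(\omega)}$ be the trivial extension and $M=N\otimes_SR$. Since $\Tor^S_1(N,R)=0$, we have $\Ext^1_R(M,X)\cong\Ext^1_S(N,X)$ naturally in the $R$-module $X$. Hence $M$ has \DL.

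Suppose that $M$ is a direct summand of $P'/L$ as in the statement. We may assume that $P'$ is free, and then $L$ lies in a finite subsum. So $M$ is a direct summand of $R^{(I)}\oplus F$, where there is an exact sequence
\[R^c\to R^b\to R^a\to F\to0.\]
The two matrices have their entries in a subring $R_m=S\ltimes B_0^m$, so they define a complex $C$ of free $R_m$-modules. Any further copy of $B_0$ is a direct summand of the $R_m$-module $R$, and $R_m$ acts on it through $R_m\to S\to A$. Thus $(C\otimes_{R_m}A)\otimes_AB_0$ is exact in the middle.

Put $\overline F=F\otimes_RS$ and $G=\overline F\otimes_SA=H_0(C\otimes_{R_m}A)$. The module $\Tor_1^A(G,B_0)$ is a quotient of this middle homology, so it vanishes. This means that $G$ has no $t$-torsion. Hence
\[\dim_k\overline F/\fm\overline F=\dim_kG/tG=\operatorname{rank}_AG=\operatorname{rank}_S\overline F,\]
and $\overline F_\fm$ is free over the local domain $S_\fm$. As $B_1$ is an $S_\fm$-module, $\Tor^S_1(\overline F,B_1)=0$. But $N=M\otimes_RS$ is a direct summand of $S^{(I)}\oplus\overline F$, which contradicts $\Tor_1^S(N,B_1)\ne0$.
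\end{proof}

\section{Ext-steady categories and rings}

Following \cite[Section 7]{BZ}, $\CC$ is \textsl{finite ext-steady} if \DS{} implies \DU{} for its finitely generated objects. We call it \textsl{ext-steady} if this implication holds for all objects. For a ring, these terms refer to its module category. The equivalence (2)$\Leftrightarrow$(3) below extends \cite[Proposition 50]{BZ}.

\begin{corollary}\label{steady}
For a locally finitely presented $\CC$ consider the statements:
\begin{enumerate}
\item $\CC$ is ext-steady;
\item $\CC$ is finite ext-steady;
\item every small subobject of a finitely presented object is finitely generated.
\end{enumerate}
Then $(1)\Rightarrow(2)\Leftrightarrow(3)$. If $(3)$ holds, \DS{} implies \DU{} for all $\aleph_1$-generated objects. If every infinite regular cardinal is colourable, the three statements are equivalent.
\end{corollary}

\begin{proof}
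Assume (2), and let $S$ be a small subobject of a finitely presented $F$. Then $F/S$ has \DS, hence \DU. It is finitely presented by Corollary \ref{fp}, so $S$ is finitely generated. The other assertions follow from Theorems \ref{main-sums} and \ref{main-unions}.
\end{proof}

We show that $\aleph_1$ cannot be replaced by $\aleph_2$ in ZFC, provided that PFA is consistent. We write $a\subseteq^*b$ if $a\setminus b$ is finite. Besides Remark \ref{facts}(3), we use the following consequences of PFA; see \cite[Chapter 31]{Jech} and \cite[Section 8]{Tod89}.
\begin{enumerate}
\item[(P1)] There is a sequence $(f_\alpha)_{\alpha<\omega_2}$ in $\omega^\omega$ which is increasing and cofinal for eventual strict domination.
\item[(P2)] Given at most $\aleph_1$ subsets of a countable set, all of whose finite intersections are infinite, there is an infinite set $E$ with $E\subseteq^*a$ for each of these subsets $a$.
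\item[(P3)] A graph on a separable metric space whose edge relation is open either has an uncountable complete subgraph or is a countable union of independent sets.
\end{enumerate}
Our use of (P3) follows Todor\v cevi\'c's argument for trivializing coherent families of functions \cite{Tod89}.

\begin{theorem}\label{pfa}
Assume PFA. There is a finite ext-steady Boolean ring with an $\aleph_2$-generated ideal which has \DS{} but not \DU.
\end{theorem}

\begin{proof}
Let $D=\omega\times\omega$ and $D_\alpha=\{(n,m)\mid m<f_\alpha(n)\}$. For $\alpha<\beta$ we have $D_\alpha\subseteq^*D_\beta$, and $D_\beta\setminus D_\alpha$ is infinite. Let $R$ be the Boolean ring of subsets of $D$ generated by $D$, the finite sets and the $D_\alpha$. Let $J$ be the ideal of finite sets, and
\[M=\{a\in R\mid a\subseteq^*D_\alpha\text{ for some }\alpha\}.\]
For $a\in R$, either $a$ or $1-a$ lies in $M$. If $a\in M$ then $|aR|\le\aleph_1$.

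\textsl{Step 1: $R$ is finite ext-steady.} Let $I$ be a non-principal ideal and $V=\bigcup I$. All finite subsets of $V$ lie in $I$, so $V\setminus a$ is infinite for every $a\in I$. We claim that some infinite $E\subseteq V$ meets every $a\in I$ in a finite set. If $I$ is $\aleph_1$-generated, this follows from (P2). This covers the case where $V\subseteq^*D_\alpha$ for some $\alpha$. It also covers the case where there is $a\in I\setminus M$, since then $I=aR\oplus(1-a)I$. In the remaining case $I\subseteq M$, and by (P1) $V$ meets some column $\{n\}\times\omega$ in an infinite set, which we take as $E$.

Now $a\mapsto a\cap E$ maps $I$ onto $\bigoplus_{d\in E}\{d\}R$, so $I$ is not small. Thus small ideals are principal, hence projective. Splitting off the image in the last coordinate and using induction, we see that small submodules of $R^n$ are finitely generated. Since the preimage in $R^n$ of a small submodule of a finitely presented quotient is small, condition (3) of Corollary \ref{steady} holds.

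\textsl{Step 2: $M$ does not have \DU.} Finitely presented $R$-modules are projective, so otherwise $M$ would be projective. By Kaplansky's theorem it would be a direct sum of countably generated ideals. Each nonzero ideal contains a singleton, so $M$ would be countably generated. This is impossible, since countably many elements of $M$ are almost contained in a single $D_\alpha$.

\textsl{Step 3: $\Ext^1(M,XJ)=0$ for every module $X$.} We have $XJ=\bigoplus_{d\in D}X_d$, where $X_d=X\{d\}$. Each $X_d$ is a vector space over the direct factor $\{d\}R$ of $R$, so $\Pi=\prod_dX_d$ is injective. It is therefore enough to lift a given $\varphi:M\to\Pi/XJ$ to $\Pi$.

Note that $\varphi(J)=0$. Represent $\varphi(D_\alpha)$ by a function $g_\alpha\in\prod_{d\in D_\alpha}X_d$, which we identify with its graph. Then $g_\alpha\subseteq^*g_\beta$ for $\alpha<\beta$. If we find $g\in\Pi$ with $g_\alpha\subseteq^*g$ for all $\alpha$, then $a\mapsto ga$ lifts $\varphi$.

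For $\delta<\omega_2$ of cofinality $\omega_1$, the countable set $g_\delta\cap\bigcup_{\alpha<\delta}g_\alpha$ is contained in $\bigcup_{\alpha<\gamma}g_\alpha$ for some $\gamma<\delta$. By Fodor's lemma, one $\gamma$ works for cofinally many $\delta$. So all $g_\alpha$ are almost contained in the set $W=\bigcup_{\alpha<\gamma}g_\alpha$, and $|W|\le\aleph_1$. Write $W$ as the union of an increasing $\omega_1$-chain of countable sets. One of them, say $Z$, contains $g_\alpha\cap W$ for cofinally many $\alpha$. Hence $g_\alpha\subseteq^*Z$ for all $\alpha$.

We replace each $g_\alpha$ by $g_\alpha\cap Z$. These are distinct points of the space $2^Z$. Join $g_\alpha$ and $g_\beta$ if $g_\alpha\cup g_\beta$ is not a function; this is an open condition. Any set of $\aleph_1$ indices is bounded by some $\delta$, so it contains $\alpha\ne\beta$ for which the finite sets $g_\alpha\setminus g_\delta$ and $g_\beta\setminus g_\delta$ coincide. Then any two elements of $g_\alpha\cup g_\beta$ lie together in $g_\alpha$, in $g_\beta$ or in $g_\delta$, so $g_\alpha$ and $g_\beta$ are not joined. By (P3) there is an independent set with a cofinal set of indices. Its union is a function, and we extend it by zero to obtain $g$.

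\textsl{Step 4: $M$ has \DS.} By Step 3, $\Ext^1_R(M,X)$ embeds naturally in $\Ext^1_R(M,X/XJ)$. Since $J$ is projective, the latter is naturally a quotient of $\Ext^1_R(M/J,X/XJ)$. This group equals $\Ext^1_{R/J}(M/J,X/XJ)$, because $J^2=J$. The ideal $M/J$ of $R/J$ is the union of an $\omega_2$-chain of principal ideals, so it has \DS{} by Remark \ref{facts}(3) and Lemma \ref{chain}. As $X\mapsto X/XJ$ preserves direct sums, Lemma \ref{sums}(1) completes the proof.
\end{proof}

\begin{remark}
A ring is \textsl{right steady} if all its small modules are finitely generated. The ring of Theorem \ref{pfa} is not steady, since $M/J$ is small. We do not know whether ZFC alone proves that right steady rings are ext-steady.
\end{remark}

We end by collecting the consequences for modules. Replacing $M$ by its $(n-1)$-st syzygy gives the corresponding statements for $\Ext^n_R(M,-)$.

\begin{corollary}
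Let $M$ be a right $R$-module, and suppose that one of the following holds:
\begin{enumerate}
\item $R$ is right noetherian;
\item $R$ is countable;
\item $R$ is finite ext-steady (for instance, right steady) and $M$ is $\aleph_1$-generated;
\item $R$ is finite ext-steady and $\mathbf L$ has no weakly compact cardinal.
\end{enumerate}
Then $\Ext^1_R(M,-)$ commutes with direct sums if and only if $M$ is $2$-almost projective.
\end{corollary}

\begin{proof}
Combine Theorem \ref{main-unions} with Theorem \ref{noeth} in case (1), with Proposition \ref{puredim} in case (2), and with Corollary \ref{steady} and Remark \ref{facts}(1) in cases (3) and (4).
\end{proof}

\end{document}
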